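\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newtheorem*{re:main}{Theorem \ref{thm_main}}
\newtheorem*{re:circle}{Theorem \ref{thm_circle}}
\newtheorem*{re:lie}{Theorem \ref{thm_lie}}
\newtheorem*{re:moving}{Corollary \ref{cor_moving}}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\PL}{PL}
\DeclareMathOperator{\SA}{SA}
\DeclareMathOperator{\GL}{GL}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sone}{\mathbb{S}^1}

\begin{document}

\title{No uncountable subgroup of $\PL_+(I)$ is a Polish group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every homomorphism from a completely metrizable group into the group $\PL_+(I)$ of increasing piecewise linear homeomorphisms of the interval has open kernel. An uncountable subgroup of $\PL_+(\Sone)$ which admits a Polish group topology is topologically conjugate to a group of rotations. In every dimension, a continuous action of a Baire group on a compact polyhedron by piecewise linear, or even semialgebraic, homeomorphisms factors through a Lie group.
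\end{abstract}

\maketitle

\section{Introduction}

The homeomorphism and diffeomorphism groups of a compact manifold are \textit{Polish} groups, that is, they carry separable and completely metrizable group topologies, and Baire category is a basic tool in their study. Groups of maps built from finitely many pieces behave differently. Cohen and Kallman \cite{CK} proved that the group $\PL_+(I)$ of increasing piecewise linear homeomorphisms of $I=[0,1]$, with finitely many break points, has no Polish group topology. Mann \cite{Mann} extended this to $\PL(M)$ for a PL manifold $M$ of any positive dimension, and to the group of piecewise projective homeomorphisms of the circle.

These theorems concern the full groups. They leave open a broader question: in what ways can a Polish group act by piecewise linear homeomorphisms? For the interval we give a complete answer, with no assumption of continuity, injectivity or surjectivity.

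\begin{thm}\label{thm_main}
Let $G$ be a completely metrizable or locally compact Hausdorff group. Every homomorphism $G\to\PL_+(I)$ has open kernel.
\end{thm}

An open subgroup of a Polish group has countable index, and a countable discrete group is Polish. So we obtain the following at once.

\begin{cor}\label{cor_main}
For a subgroup $H$ of $\PL_+(I)$, the following are equivalent:
\begin{enumerate}
\item $H$ admits a Polish group topology;
\item $H$ is a homomorphic image of a Polish group;
\item $H$ is countable.
\end{enumerate}
\end{cor}

Let $\PL_+(\Sone)$ denote the group of orientation-preserving piecewise linear homeomorphisms of $\Sone=\R/\Z$. It contains the rotations, and these account for all of its uncountable Polish subgroups.

\begin{thm}\label{thm_circle}
If an uncountable subgroup of $\PL_+(\Sone)$ admits a Polish group topology, then it is conjugate in $\Homeo(\Sone)$ to a group of rotations. In particular it is abelian.
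\end{thm}

In higher dimensions, every linear Lie group acts faithfully by PL homeomorphisms on some closed manifold (Remark \ref{rem_hopf}). We show that Lie groups are the source of all continuous actions. For a compact semialgebraic set $X\subseteq\R^r$, let $\SA(X)$ be the group of homeomorphisms of $X$ with semialgebraic graph. If $X$ is a polyhedron, for instance a compact PL manifold, then $\PL(X)\leq\SA(X)$. A \textit{Baire group} is a topological group which is a Baire space. We allow Lie groups to have uncountably many components.

\begin{thm}\label{thm_lie}
Let $\Gamma$ be $\PL(X)$ for a compact polyhedron $X$, or $\SA(X)$ for a compact semialgebraic set $X$, with the uniform topology. Let $G$ be a Baire group and $\phi:G\to\Gamma$ a continuous homomorphism. Then there is a subgroup $L$ with $\phi(G)\leq L\leq\Gamma$, and a Lie group topology on $L$ finer than the uniform topology, such that $\phi:G\to L$ is continuous. If $G$ is separable, $L$ may be taken second countable.
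\end{thm}

Thus the Polishable subgroups of $\Gamma$, those with a Polish group topology finer than the uniform one, are exactly the Polishable subgroups of second countable Lie groups which inject continuously into $\Gamma$.

The continuity hypothesis cannot be dropped in general (Remark \ref{rem_twist}), but it is automatic for groups with many elements of small support. For $H\leq\Homeo(X)$ and $U\subseteq X$ open, let $H_U$ be the group of elements of $H$ which fix $X\setminus U$ pointwise. Call $H$ \textit{locally moving} if $H_U$ is nontrivial for every nonempty open $U$.

\begin{cor}\label{cor_moving}
Let $X$ be a compact semialgebraic set and let $H\leq\SA(X)$ be locally moving. The only Hausdorff Baire group topology on $H$ is the discrete one. In particular, $H$ admits a Polish group topology if and only if it is countable.
\end{cor}

This contains Mann's theorems for compact PL manifolds and for the piecewise projective group. It extends them to all uncountable locally moving subgroups, and it requires neither separability nor metrizability.

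Some words on methods and earlier work are in order. Groups satisfying the conclusion of Theorem \ref{thm_main} are called \textit{cm-slender} and \textit{lcH-slender} by Conner and Corson \cite{CC}. They proved both properties for Thompson's group $F\leq\PL_+(I)$, using that $F$ is countable and that its elements have finitely many roots. For locally compact domains there is also a general algebraic criterion of Corson and Varghese \cite{CV}, so the substance of Theorem \ref{thm_main} is the completely metrizable case. Like \cite{CC}, we use the method of Higman \cite{Hig} and Dudley \cite{Dud}, which is to exhibit an unsolvable system of equations $x_n=g_nx_{n+1}^{m_n}$. Our obstruction is arithmetic. Extracting a root in $\PL_+(I)$ does not enlarge the field of definition, and the equations force certain ratios of slopes to be high powers in this field.

The proof of Theorem \ref{thm_lie} is a group chunk argument in the spirit of Weil \cite{Weil} and Pillay \cite{Pil}. Huckleberry and Zaitsev \cite{HZ} proved a related result for actions by birational maps of bounded degree. For locally compact groups acting faithfully on connected manifolds, being Lie is the conclusion of the Hilbert--Smith conjecture, which was proved for Lipschitz actions in \cite{RS} and is announced in general in \cite{OAI}. We do not use these results, and the point of Theorem \ref{thm_lie} is that $G$ need not be locally compact.

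Section 2 collects general lemmas. Section 3 treats the arithmetic of $\PL_+(I)$, and Section 4 contains the proofs of Theorems \ref{thm_main} and \ref{thm_circle}. Section 5 describes the semialgebraic structure of $\Gamma$, which is used in Section 6 to prove Theorem \ref{thm_lie} and Corollary \ref{cor_moving}. Section 7 discusses sharpness and what remains open.

\section{Preliminary Lemmas}

We write $e$ for the identity homeomorphism and $1$ for the identity of an abstract topological group. The first lemma is the standard half of Dudley's method; compare \cite{Dud}, \cite{CC}.

\begin{lemma}\label{lemma_fusion}
Let $G$ be a completely metrizable or locally compact Hausdorff group, and let $A\subseteq G$ have $1$ in its closure. Suppose a positive integer $m(g_1,\dots,g_n)$ is assigned to each finite sequence in $A$. Then there are $g_n\in A$ and $x_n\in G$ such that
\[
x_n=g_nx_{n+1}^{m_n}\quad\text{for all }n\geq1,\qquad\text{where }m_n=m(g_1,\dots,g_n).
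\]
\end{lemma}

\begin{proof}
Let $U_1$ be an open neighborhood of $1$, with compact closure in the locally compact case. Given $U_n$, choose $g_n\in A\cap U_n$ and set $w_n(x)=g_nx^{m_n}$. Since $w_n(1)\in U_n$, there is an open neighborhood $U_{n+1}\subseteq U_n$ of $1$ with $w_n(\overline{U_{n+1}})\subseteq U_n$.

In the locally compact case, the inverse limit of the nonempty compact sets $\overline{U_n}$ under the maps $w_n$ is nonempty, and any of its points is a solution.

In the metrizable case, fix a complete compatible metric, and take $U_{n+1}$ so small that $w_i\circ\cdots\circ w_n(U_{n+1})$ has diameter less than $2^{-n}$ for each $i\leq n$. For fixed $i$ these sets decrease with $n$, so $x_i=\lim_n w_i\circ\cdots\circ w_n(1)$ exists. By continuity, $x_i=w_i(x_{i+1})$.
\end{proof}

The next lemma is essentially due to Kallman \cite{Kal}; see also \cite[Section 2]{CK}.

\begin{lemma}\label{lemma_kallman}
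Let $X$ be a compact metric space, let $H\leq\Homeo(X)$ be locally moving, and let $\tau$ be a Hausdorff Baire group topology on $H$. Then $\tau$ is finer than the uniform topology.
\end{lemma}

\begin{proof}
For each nonempty open $O$, the group $H_O$ is nonabelian. Indeed, a nontrivial $a\in H_O$ moves some nonempty open $O'\subseteq O$ off itself, and then $a$ commutes with no nontrivial element of $H_{O'}$. Hence, for open sets $U,W$ and $f\in H$, we have $f(U)\cap W=\emptyset$ if and only if $fH_Uf^{-1}$ commutes elementwise with $H_W$. It follows that $\{f:f(U)\cap W\neq\emptyset\}$ is $\tau$-open.

Let $x\in X$ and let $C\subseteq X$ be closed. Taking for $U$ and $W$ the open $1/k$-neighborhoods of $x$ and $C$, and intersecting over $k$, we see that $\{f:f(x)\in C\}$ is $G_\delta$ for $\tau$. The uniform distance can be computed on a countable dense subset of $X$, so closed uniform balls are $G_\delta$ for $\tau$ as well. Thus the inclusion $(H,\tau)\to\Homeo(X)$ is Borel. A Borel homomorphism from a Baire group to a separable group is continuous \cite[Theorem 9.10]{Kec}.
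\end{proof}

We also need two facts about fields. First, if $p$ is prime and an element $\theta$ of a field $k$ is not a $p$-th power in $k$, then every $p$-th root of $\theta$ has degree $p$ over $k$ \cite[Chapter VI, Theorem 9.1]{Lang}. The second is the following.

\begin{lemma}\label{lemma_powers}
Let $k\subseteq\R$ be a finitely generated field, and let $\theta\in k$ be positive and different from $1$. Then $\theta$ is a $p$-th power in $k$ for only finitely many primes $p$.
\end{lemma}

\begin{proof}
The algebraic closure of $\Q(\theta)$ in $k$ has finite degree $D$ over $\Q(\theta)$. So if $p>D$ and $\theta$ is a $p$-th power in $k$, it is a $p$-th power in $\Q(\theta)$. This never happens if $\theta$ is transcendental. If $\theta$ is algebraic it happens for only finitely many $p$, since the multiplicative group of a number field is free abelian modulo roots of unity.
\end{proof}

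\section{$\PL_+(I)$ over subfields of $\R$}

For a subfield $k\subseteq\R$, let $\PL_k$ be the set of $f\in\PL_+(I)$ all of whose affine pieces have coefficients in $k$. This is a subgroup. Its elements preserve $k\cap I$ and have their break points in $k$. Each $f\in\PL_+(I)$ lies in $\PL_k$ for some finitely generated $k$.

As in \cite{CK}, write $f^*(t)=f'_+(t)/f'_-(t)$ for $t\in(0,1)$, so that $(fg)^*(t)=f^*(g(t))g^*(t)$. The next proof uses products of $f^*$ along orbits, which belong to the conjugacy invariants of Brin and Squier \cite{BS2}; see also \cite{Mat}.

\begin{lemma}\label{lemma_roots}
If $f\in\PL_+(I)$ and $f^m\in\PL_k$ for some $m\geq1$, then $f\in\PL_k$.
\end{lemma}

\begin{proof}
Put $y=f^m$. The maps $f$ and $y$ have the same fixed set. Let $(a,b)$ be a component of its complement. It suffices to show that the affine pieces of $f$ on $(a,b)$ have coefficients in $k$. Note that $a\in k$, since $a$ is the fixed point of a non-identity affine piece of $y$.

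One of the slopes $f'_+(a)$, $f'_-(b)$ is greater than $1$ and the other is less than $1$. Hence
\[
\prod_{t\in(a,b)}f^*(t)=\frac{f'_-(b)}{f'_+(a)}\neq1,
\]
and there is an $f$-orbit $O\subseteq(a,b)$ with $\prod_{s\in O}f^*(s)\neq1$. For every $t\in O$ the chain rule gives
\[
\prod_{j\in\Z}y^*(y^j(t))=\prod_{j\in\Z}\prod_{i=0}^{m-1}f^*(f^{mj+i}(t))=\prod_{s\in O}f^*(s)\neq1.
\]
So the $y$-orbit of $t$ contains a break point of $y$, and therefore $t\in k$. Thus $O\subseteq k$.

On some interval $(a,a+\epsilon)$ we have $f(t)=a+\mu(t-a)$. This interval contains a point $t\in O$, and $t,f(t)\in k$, so $\mu\in k$. Finally, every compact subinterval of $(a,b)$ is carried into $(a,a+\epsilon)$ by some power $y^j$, and $f=y^{-j}fy^j$. So all pieces of $f$ on $(a,b)$ have coefficients in $k$.
\end{proof}

For $f\neq e$ in $\PL_+(I)$, put $v(f)=\inf\{t:f(t)\neq t\}$ and $\lambda(f)=f'_+(v(f))$. Then $\lambda(f)\neq1$. The chain rule shows that $\lambda$ is invariant under conjugation, and clearly $\lambda(f^m)=\lambda(f)^m$ for $m\geq1$.

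\begin{lemma}\label{lemma_leading}
Let $y\neq e$, and let $x,z\in\PL_+(I)$ be such that $z^{-1}x$ is a product of one or more conjugates of $y$. Then there are a slope $\alpha$ of $x$, a slope $\beta$ of $z$ and an integer $s\geq1$ with $\alpha/\beta=\lambda(y)^s$.
\end{lemma}

\begin{proof}
Write $z^{-1}x=y_1\cdots y_r$ with each $y_i$ conjugate to $y$. Let $t=\min_i v(y_i)$, and let $s$ be the number of indices attaining this minimum. Every $y_i$ fixes $t$, and its right-hand slope there is $\lambda(y)$ if $v(y_i)=t$ and $1$ otherwise. Therefore $x'_+(t)=z'_+(t)\lambda(y)^s$.
\end{proof}

We can now construct the unsolvable systems.

\begin{prop}\label{prop_system}
Let $q\geq1$ be an integer. One can assign to each finite sequence $g_1,\dots,g_n$ in $\PL_+(I)$ a positive multiple $m_n=m(g_1,\dots,g_n)$ of $q$ so that, for every infinite sequence $(g_n)$ of non-identity elements, the system
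\begin{equation}\label{eq_system}
x_n=g_nx_{n+1}^{m_n}\qquad(n\geq1)
\end{equation}
has no solution in $\PL_+(I)$.
\end{prop}

\begin{proof}
\textit{The choice of exponents.} For each finitely generated subfield of $\R$, fix an enumeration of the countably many real numbers algebraic over it. Given $g_1,\dots,g_n$, let $E_n$ be the field generated by the coefficients of their affine pieces. Let $F_n$ be the finite set consisting of the first $n$ terms of each of the enumerations attached to $E_1,\dots,E_n$, and put $K_n=E_n(F_n)$. Along an infinite sequence $(g_n)$, both $F_n$ and $K_n$ increase. They have the same union $K$, which is a field that is algebraically closed in $\R$.

Suppose $m_1,\dots,m_{n-1}$ have been defined. Put $w_i(x)=g_ix^{m_i}$ for $i<n$, and
\[
z_n=w_1\circ\cdots\circ w_{n-1}(g_n)\in\PL_{K_n}.
\]
By Lemma \ref{lemma_powers} there is a prime $p_n>n$ with the following property:
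\begin{itemize}
\item[($*$)] if $\alpha\in F_n$ is positive, $\beta$ is a slope of $z_n$, and $\alpha\neq\beta$, then $\alpha/\beta$ is not a $p_n$-th power in $K_n$.
\end{itemize}
Take the least such prime, and set $m_n=qp_n$.

\textit{A solution produces $p_n$-th powers.} Suppose $(x_n)$ solves \eqref{eq_system}. Choose a finitely generated field $k\subseteq\R$ with $x_1\in\PL_k$. Since $x_{n+1}^{m_n}=g_n^{-1}x_n$, Lemma \ref{lemma_roots} and induction show that $x_{n+1}$ lies in $\PL_{kK_n}$, where $kK_n$ is the compositum.

No $g_n$ is the identity, so $x_{n+1}\neq e$ for infinitely many $n$. For such an $n$, put $y=x_{n+1}^{m_n}$. Then $x_1=w_1\circ\cdots\circ w_{n-1}(g_ny)$. Expanding this word, in which all exponents are positive, gives
\[
x_1=u_0\,y\,u_1\,y\cdots y\,u_r,\qquad\text{where }r\geq1\text{ and }u_0u_1\cdots u_r=z_n.
\]
So $z_n^{-1}x_1$ is a product of $r$ conjugates of $y$. By Lemma \ref{lemma_leading} there are a slope $\alpha$ of $x_1$, a slope $\beta_n$ of $z_n$ and $s\geq1$ with
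\[
\theta_n:=\alpha/\beta_n=\lambda(x_{n+1})^{sqp_n}.
\]
Thus $\theta_n\neq1$, and $\theta_n$ is a $p_n$-th power in $kK_n$. As $x_1$ has finitely many slopes, a single $\alpha\in k$ serves for infinitely many $n$. We consider only these $n$ from now on.

\textit{The contradiction.} If $\alpha\notin K$, then $\alpha$ is transcendental over $K$. So we can choose a finite transcendence basis $T\subseteq k$ of $kK$ over $K$ such that either $\alpha\in K$ or $\alpha\in T$. The finitely many generators of $k$ are algebraic over $K_n(T)$ for large $n$. Hence the degree $[kK_n:K_n(T)]$ is eventually finite, and from then on it does not increase. It is therefore less than $p_n$ for large $n$.

For large $n$, the element $\theta_n$ belongs to $K_n(T)$ and is not a $p_n$-th power there. If $\alpha\in T$, this holds because $\theta_n$ is a constant multiple of one of the indeterminates. If $\alpha\in K$, then $\alpha\in F_n$ for large $n$, and it follows from ($*$), since $K_n$ is algebraically closed in $K_n(T)$. So each $p_n$-th root of $\theta_n$ has degree $p_n$ over $K_n(T)$, and none can lie in $kK_n$. This is a contradiction.
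\end{proof}

\section{Proofs of Theorems \ref{thm_main} and \ref{thm_circle}}

For use on the circle, we prove the main theorem in a slightly stronger form.

\begin{re:main}
Let $G$ be a completely metrizable or locally compact Hausdorff group, and let $G_0\leq G$ have finite index, not necessarily closed. The kernel of every homomorphism $\phi:G_0\to\PL_+(I)$ is open in $G_0$.
\end{re:main}

\begin{proof}
Let $q=[G:G_0]!$, so that $x^q\in G_0$ for all $x\in G$. If the kernel is not open in $G_0$, then $1$ is in the closure of $A=G_0\setminus\ker\phi$. Apply Lemma \ref{lemma_fusion} with the exponents $m_n=m(\phi(g_1),\dots,\phi(g_n))$ supplied by Proposition \ref{prop_system}. We obtain $g_n\in A$ and $x_n\in G$ with $x_n=g_nx_{n+1}^{m_n}$. Since $q$ divides $m_n$, every $x_n$ lies in $G_0$. Applying $\phi$ contradicts Proposition \ref{prop_system}.
\end{proof}

The next proof uses Poincar\'e's theory of the rotation number, for which see \cite{Ghys}. Its third step adapts the observation of Brin and Squier \cite{BS1} that commutators of PL maps are trivial near common fixed points.

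\begin{re:circle}
If an uncountable subgroup $H$ of $\PL_+(\Sone)$ admits a Polish group topology $\tau$, then it is conjugate in $\Homeo(\Sone)$ to a group of rotations.
\end{re:circle}

\begin{proof}
\textit{Step 1. $H$ has no finite orbit, and every nontrivial $f\in H$ with a fixed point has $\tau$-discrete centralizer in $H$.}

Let $C\leq H$ be a $\tau$-closed subgroup with a finite orbit. The stabilizer in $C$ of a point of this orbit has finite index, and it embeds in $\PL_+(I)$ when the circle is cut at that point. By Theorem \ref{thm_main} in the form just proved, this stabilizer is discrete, hence countable. So $C$ is a countable Polish group, and is discrete. In particular $C\neq H$. The centralizer of $f$ is closed and preserves the boundary of the fixed set of $f$, which is finite and nonempty. This proves Step 1.

Call a sequence $(a_j)$ in $H$ \textit{null} if $a_j\to e$ both in $\tau$ and uniformly, and the number of break points of $a_j$ is bounded. Null sequences form a group under termwise multiplication. They remain null after conjugation by an element of $H$, and after reindexing along any sequence $j_k\to\infty$.

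There is a null sequence with nontrivial terms. Indeed, for some $N$ the set of elements of $H$ with at most $N$ break points is uncountable. The topology generated by $\tau$ and the uniform topology is second countable. So this set contains elements $f$ and $f_j\neq f$ with $f_j\to f$ in both topologies, and we take $a_j=f^{-1}f_j$.

\textit{Step 2. Let $(b_j)$ be null and let $\Sigma\subseteq\Sone$ be finite and nonempty. Suppose that for each open $W\supseteq\Sigma$ we have $b_j\in H_W$ for all large $j$. Then $b_j=e$ for all large $j$.}

A group is not a finite union of cosets of subgroups of infinite index \cite{Neu}. Since all $H$-orbits are infinite, there is $h\in H$ with $h(\Sigma)\cap\Sigma=\emptyset$. Choose an open $W\supseteq\Sigma$ with $h(W)\cap W=\emptyset$. If the claim fails, pick $i$ with $e\neq b_i\in H_W$. Then $hb_ih^{-1}$ is nontrivial, fixes $W$ pointwise, and commutes with $b_j$ for all large $j$. Its centralizer is not discrete, contrary to Step 1.

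\textit{Step 3. If $(a_j),(a_j'),(c_j),(c_j')$ are null, then $b_j=[[a_j,a_j'],[c_j,c_j']]$ is trivial for all large $j$.}

Otherwise, pass to a subsequence along which $b_j\neq e$ and the break points of all four sequences accumulate only on a finite nonempty set $\Sigma$. Let $J$ be a compact arc disjoint from $\Sigma$, and let $J'$ be a compact arc disjoint from $\Sigma$ with $J$ in its interior. For large $j$, the four maps and their inverses are affine on $J'$. They are also so close to $e$ that every partial product of the word $b_j$ maps $J$ into $J'$. So on $J$ the map $b_j$ agrees with the same double commutator of four affine maps of $\R$. The affine group is metabelian, so $b_j$ fixes $J$ pointwise. The complement of any open $W\supseteq\Sigma$ is covered by finitely many such arcs $J$, and this contradicts Step 2.

\textit{Step 4. There is a null sequence $(a_j)$ with nontrivial terms such that, for each $h\in H$, the elements $a_i$ and $ha_jh^{-1}$ commute for all sufficiently large $i$ and $j$.}

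If every two null sequences eventually commute termwise, take any null sequence with nontrivial terms. Otherwise, take a termwise commutator of two null sequences, passing to a subsequence so that all its terms are nontrivial. Failure of the claim would give $h\in H$ and $i_k,j_k\to\infty$ with $[a_{i_k},ha_{j_k}h^{-1}]\neq e$ for all $k$. This contradicts our assumption in the first case, and Step 3 in the second.

\textit{Step 5. Conclusion.}

After discarding finitely many terms, the $a_j$ commute with one another. The $\tau$-closure $Z$ of the group they generate is abelian and non-discrete, hence uncountable. By Step 1, $Z$ acts freely. The rotation number is therefore an injective homomorphism on $Z$, and some $z\in Z$ has irrational rotation number. The unique minimal set of $z$ is $Z$-invariant. It is not a Cantor set, since the uncountable group $Z$ cannot act freely on the countable set of endpoints of gaps. So $z$ is topologically conjugate to an irrational rotation, and after conjugating $H$ we may assume that it is one.

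A homeomorphism which commutes with a dense group of rotations is a rotation. Thus the $a_j$ are nontrivial rotations tending uniformly to $e$, and every tail of $(a_j)$ generates a dense group of rotations. Let $h\in H$. By Step 4, for large $j$ the map $ha_jh^{-1}$ commutes with a tail of the sequence, so it is a rotation. It has the same rotation number as $a_j$, so it equals $a_j$. Hence $h$ commutes with a tail of the sequence, and $h$ is a rotation.
\end{proof}

\section{$\PL(X)$ and $\SA(X)$ as unions of cubes}

Let $\Gamma$ be as in Theorem \ref{thm_lie}. We use the basic theory of semialgebraic sets as presented in \cite{vdD}: the Tarski--Seidenberg theorem, definable choice, cell decomposition and dimension. We also use Hardt's triviality theorem \cite[Chapter 9]{vdD}. It states that the target of a continuous semialgebraic map has a finite semialgebraic partition such that, over each part, the map is semialgebraically homeomorphic to the projection of a product.

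A \textit{family} is a set $F=\{f_t:t\in T\}\subseteq\Gamma$ such that $T$ and
\[
\Delta=\{(t,x,f_t(x)):t\in T,\ x\in X\}
\]
are semialgebraic. The relation $f_s=f_t$ is semialgebraic, so by definable choice we may assume that $t\mapsto f_t$ is injective. Two injective parametrizations differ by a semialgebraic bijection, so $\dim F=\dim T$ is well defined. Left and right translates of a family are families of the same dimension. The intersection of two families corresponds to a semialgebraic subset of the parameter set of either one.

A \textit{$d$-cube} is a family with an injective parametrization by $[0,1]^d$ which is continuous for the uniform topology. Such a parametrization is a topological embedding. We call the image of $(0,1)^d$ an \textit{open $d$-cube}. For $d=0$, both notions mean a single point.

\begin{lemma}\label{lemma_cubes}
The group $\Gamma$ is a countable union of families. Each family of dimension $d$ is a countable union of cubes of dimension at most $d$.
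\end{lemma}

\begin{proof}
The graph of an element of $\SA(X)$ is described by one of countably many Boolean combinations of polynomial inequalities of specified degrees, with the coefficients as parameters. The graph of an element of $\PL(X)$ is a finite union of convex hulls of finite sets. Here too there are countably many patterns, with the vertices as parameters. For each pattern, the parameters which describe the graph of a homeomorphism of $X$ form a semialgebraic set, by the Tarski--Seidenberg theorem. This proves the first assertion.

For the second, take an injective parametrization and apply Hardt's theorem to the projection $\Delta\to T$, whose fibers are compact. After refining, $T$ is partitioned into finitely many sets, each semialgebraically homeomorphic to $(0,1)^{d'}$ for some $d'\leq d$, over which $\Delta$ is a product. Each of these sets is a countable union of closed boxes $C$. The part of $\Delta$ over $C$ is compact, so the map $(t,x)\mapsto f_t(x)$ on $C\times X$ has compact graph and is continuous. Hence $t\mapsto f_t$ is continuous on $C$ for the uniform topology.
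\end{proof}

\section{Proof of Theorem \ref{thm_lie}}

In this section, manifolds are topological manifolds without boundary, and subsets of $\Gamma$ carry the uniform topology unless we say otherwise. By invariance of domain, a $d$-manifold contained in another $d$-manifold is open in it.

\begin{re:lie}
Let $G$ be a Baire group and $\phi:G\to\Gamma$ a continuous homomorphism. Then $\phi$ factors continuously through a Lie group $L\leq\Gamma$ whose topology is finer than the uniform one. If $G$ is separable, $L$ may be taken second countable.
\end{re:lie}

\begin{proof}
\textit{Step 1. A neighborhood of $1$ is mapped into an open cube of least dimension.}

By Lemma \ref{lemma_cubes}, $G$ is covered by the preimages of countably many cubes. These preimages are closed, so one of them has nonempty interior. Let $d$ be the least dimension of a family containing the image of a nonempty open subset of $G$. Apply Lemma \ref{lemma_cubes} to such a family, and the Baire property of open subsets of $G$. We find a nonempty open set whose image lies in a cube, necessarily of dimension $d$. The boundary of this cube is a compact family of smaller dimension, so removing its preimage leaves a nonempty open set. After a translation, we have an open neighborhood $O$ of $1$ and an open $d$-cube $P$ with $\phi(O)\subseteq P$.

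\textit{Step 2. A translate of $P$ is a local group near $e$.}

Identify $P$ with $(0,1)^d$, and choose an open neighborhood $V$ of $1$ with $VV\subseteq O$. The set
\[
R=\{(a,b)\in P\times P:ab\in P\}
\]
is semialgebraic and contains $\phi(V)\times\phi(V)$. Let $R'$ be the set of points of $R$ not interior to $R$ in $P\times P$, and let $R'_a$ be its fiber over $a\in P$. Then $\dim R'<2d$, so the semialgebraic set $A=\{a\in P:\dim R'_a=d\}$ has dimension less than $d$. By the minimality of $d$, there is $g\in V$ with $a=\phi(g)\notin A$. For the same reason, there is $h\in V$ with $b=\phi(h)\notin R'_a$. Thus $(a,b)$ is interior to $R$, and there are open neighborhoods $P_a$ of $a$ and $P_b$ of $b$ in $P$ with $P_aP_b\subseteq P$.

Put $Z=a^{-1}Pb^{-1}$. This is an open $d$-cube containing $e$. Its preimage under $\phi$ contains $g^{-1}Oh^{-1}$, which is a neighborhood of $1$. The sets $a^{-1}P_a$ and $P_bb^{-1}$ are $d$-manifolds containing $e$, and their product lies in $Z$. So each of them lies in $Z$, and is open in $Z$. Their intersection $Y$ is an open neighborhood of $e$ in $Z$ with $YY\subseteq Z$.

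The map $(y,z)\mapsto(y,yz)$ from $Y\times Y$ to $Z\times Z$ is continuous and injective, hence open by invariance of domain. Its image therefore contains $(y,e)$ for all $y\in Z$ near $e$, which means that $y^{-1}\in Y$ for such $y$. Since the operations of $\Gamma$ are continuous, we conclude:
\begin{itemize}
\item[($**$)] every neighborhood of $e$ in $Z$ contains $NN$ and $N^{-1}$ for some neighborhood $N$ of $e$ in $Z$.
\end{itemize}
Using ($**$), fix an open $d$-cube $N$ with $e\in N\subseteq Z$, $N^{-1}N\subseteq Z$ and $NNN^{-1}\subseteq Z$. Note that $\phi^{-1}(N)$ is a neighborhood of $1$.

\textit{Step 3. The Lie group.}

Let $L$ be the set of $f\in\Gamma$ such that $fZf^{-1}$ and $Z$ coincide in some neighborhood of $e$ in $\Gamma$. This is a subgroup. By invariance of domain, $f\in L$ whenever $Z\cap fZf^{-1}$ contains a $d$-manifold passing through $e$. For $f\in N$, the set $fNf^{-1}$ is such a manifold. Hence $N\subseteq L$.

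Now let $f\in\phi(G)$. The preimage of the family $N\cap fNf^{-1}$ is a neighborhood of $1$, so this family has dimension $d$. It therefore contains a nonempty open subset $W$ of $N$. For $c\in W$, the $d$-manifold $c^{-1}W$ contains $e$ and lies in
\[
N^{-1}N\cap fN^{-1}Nf^{-1}\subseteq Z\cap fZf^{-1}.
\]
Hence $\phi(G)\subseteq L$.

By ($**$) and the definition of $L$, the neighborhoods of $e$ in $N$ form a base at $e$ for a group topology on $L$. This topology is finer than the uniform one, so it is Hausdorff. For each $f\in N$, the $d$-manifold $fN$ is open in $Z$. It follows that $N$ is open in $L$ and that the two topologies agree on $N$. Thus $L$ is locally Euclidean. By the theorem of Gleason, Montgomery and Zippin, a Hausdorff locally Euclidean group is a Lie group \cite{MZ}.

The map $\phi:G\to L$ is continuous at $1$, since it maps a neighborhood of $1$ continuously into $N$. So it is continuous. If $G$ is separable, then $\phi(G)$ meets only countably many components of $L$, and we replace $L$ by their union.
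\end{proof}

\begin{re:moving}
Let $H\leq\SA(X)$ be locally moving. Every Hausdorff Baire group topology $\tau$ on $H$ is discrete.
\end{re:moving}

\begin{proof}
By Lemma \ref{lemma_kallman} and Theorem \ref{thm_lie}, $(H,\tau)$ injects continuously into a Lie group $L\leq\SA(X)$ whose topology is finer than the uniform one. It suffices to show that $\dim L=0$. Suppose not, and let $(g_t)$ be a nontrivial one-parameter subgroup of $L$. The set $\Omega$ of points not fixed by this flow is open and infinite.

Let $U\subseteq\Omega$ be nonempty and open, and let $p\in U$. There is $s>0$ with $g_s(p)\neq p$ and $g_t(p)\in U$ for $0\leq t\leq s$. Choose an open neighborhood $U'$ of $p$ with $g_s(U')\cap U'=\emptyset$ and $g_t(U')\subseteq U$ for $0\leq t\leq s$, and choose a nontrivial $a\in H_{U'}$. Then $t\mapsto g_tag_t^{-1}$, $0\leq t\leq s$, is a nonconstant path in $L_U$. Since $L_U$ is closed in $L$, it is a Lie subgroup of positive dimension.

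For any $n$, take pairwise disjoint nonempty open sets $U_1,\dots,U_n\subseteq\Omega$. The product map $L_{U_1}\times\cdots\times L_{U_n}\to L$ is an injective continuous homomorphism, so $\dim L\geq n$. This is absurd.
\end{proof}

\section{Related Remarks}

\begin{rem}\label{rem_exotic}
The conjugacy in Theorem \ref{thm_circle} cannot always be taken piecewise linear. Minakawa's exotic circles \cite{Min} are subgroups of $\PL_+(\Sone)$ which are topologically conjugate, but not PL conjugate, to the full rotation group.
\end{rem}

\begin{rem}\label{rem_hopf}
The class of Lie groups in Theorem \ref{thm_lie} cannot be narrowed to, say, the solvable ones. The Hopf manifold $M=(\R^{n+1}\setminus\{0\})/(x\sim2x)$ is a closed affine manifold, hence a PL manifold. The group $\GL_n(\R)$ acts on it through the matrices $A\oplus1$, faithfully and continuously, by locally affine homeomorphisms. So every linear Lie group occurs inside some $\PL(M)$.
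\end{rem}

\begin{rem}\label{rem_twist}
Without continuity, Theorem \ref{thm_lie} fails already on the torus $M=(\R/\Z)^2$. Let $E$ be the real vector space of PL functions $u:\R/\Z\to\R$ with $u(0)=0$. The maps $(x,y)\mapsto(x+u(y),y)$ form a subgroup $H\leq\PL(M)$ isomorphic to $E$. As a rational vector space of dimension continuum, $E$ is isomorphic to $\R$, so $H$ admits a Polish group topology.

However, in the uniform topology $H$ contains topological cubes of every dimension. If a second countable Lie group $L$ injects continuously into $\PL(M)$, its image is a countable union of compact sets of covering dimension at most $\dim L$. By the countable sum theorem of dimension theory, this image cannot contain $H$.
\end{rem}

The group in the last example is still abstractly isomorphic to a Lie group. We do not know whether every subgroup of $\PL(M)$ with a Polish group topology has an open subgroup which embeds, as an abstract group, in a connected Lie group. Corollary \ref{cor_main} and Theorem \ref{thm_circle} show that this is so for $\PL_+(I)$ and $\PL_+(\Sone)$. For compact $M$ of dimension at least two, our results settle it only for Polishable subgroups and for locally moving ones.

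\end{document}
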